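# On the Binding of Neutral Molecules in a Constant Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a constant magnetic field of any non-zero strength every neutral molecule is strictly bound and has an equilibrium geometry. The number of nuclei and their charges are arbitrary. Our main result is that this holds in Hartree–Fock theory, which has no van der Waals forces. It also holds in Schrödinger theory, where it extends the theorem of Lieb and Thirring to a setting without rotation invariance.

## 1. Introduction

The Hartree–Fock energy of $N$ electrons and of nuclei with charges $z_k>0$ at positions $R_k\in\mathbb R^3$ is

$$
\mathcal E(\gamma,R)=\operatorname{tr}(T-V)\gamma+\frac12\iint\frac{\rho(x)\rho(y)-|\gamma(x,y)|^2}{|x-y|}\,dx\,dy+\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|}.\tag{1}
$$

Here $\gamma$ is an orthogonal projection of rank $N$ in $L^2(\mathbb R^3;\mathbb C^2)$, $\rho$ is its density, and $V(x)=\sum_k z_k|x-R_k|^{-1}$. The kinetic energy is the Pauli operator
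$$T=(-i\nabla+A)^2+B\sigma_3,\qquad A(x)=\tfrac12Be_3\wedge x.$$
The functional (1) is the restriction to Slater determinants of the quadratic form of

$$
H=\sum_{j=1}^N\big(T_j-V(x_j)\big)+\sum_{i<j}\frac1{|x_i-x_j|}+\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|},\tag{2}
$$

which acts on antisymmetric wave functions. For a system $M$ of electrons and nuclei, let $E(M)$ be the infimum of the energy over the electronic state *and* the nuclear positions, in either theory. We call $M$ *bound* if

$$
E(M)<E(M_1)+E(M_2)\tag{3}
$$

for every splitting of $M$ into two non-empty systems. The binding problem asks whether every neutral system is bound. We show that for every $B>0$ the answer is yes in both theories (Theorem 3.6).

For $B=0$, binding in Schrödinger theory is due to Lieb and Thirring [14], after work of Morgan and Simon [16] on diatomic molecules. Lieb and Thirring average over the orientations of two neutral fragments and exhibit a van der Waals attraction. Mean-field theories lack this attraction. Thomas–Fermi molecules never bind [18], while Catto and Lions [4] proved binding of neutral molecules in the Thomas–Fermi–von Weizsäcker and Hartree models. In Hartree–Fock theory, minimizers exist for fixed nuclei [12]; see [5] for magnetic fields and [8] for a survey. But the Pauli principle produces a repulsion between the fragments, and we know of no proof of (3) for general Hartree–Fock molecules at any value of $B$.

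For $B>0$ the question arises for matter on neutron stars. Lieb, Solovej and Yngvason [13] proved binding in a limit of large nuclear charges and very strong fields. Hartree–Fock and density functional computations with the nuclei on a field line found iron chains and iron molecules unbound at fields of order $10^{12}$ G [17, 15]. Binding at every field strength is known for negative ions [2] and for multipolarons [1]. Our result does not contradict the computations: we allow all nuclear positions, and the binding energy we find may be very small.

In Schrödinger theory it suffices to modify the argument of [14] by averaging over the direction of the separation instead of the orientations. Hartree–Fock theory needs a different mechanism. Across the field, orbitals decay faster than any exponential, but no faster than a Gaussian. We use this to place two fragments so that they overlap essentially in a ball that is small compared with its distance from both. The exchange energy of such an overlap outweighs the Pauli repulsion. What remains is the electrostatic energy of two interpenetrating neutral charge distributions, which is negative on average. The dominance of an exchange integral at very large distances is familiar from Herring's discussion of the Heitler–London method [7]. Our argument needs $B>0$, and we make no claim about Hartree–Fock theory at $B=0$.

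In Section 2 we show that bound systems have ground states and we study their decay. Section 3 contains the proof of binding. Two auxiliary lemmas are proved in the appendix.

## 2. Bound Systems and Their Ground States

We fix $B>0$ and write $x=(x^1,x^2,x^3)=(x_\perp,x^3)$ and $\Pi=-i\nabla+A$. Then $\inf\sigma(T)=0$. All states are taken in the form domain $H^1_A$. The Hardy and diamagnetic inequalities give

$$
\big\||x-y|^{-1}u\big\|\le2\|\Pi u\|,\qquad y\in\mathbb R^3.\tag{4}
$$

Hence $E(M)$ is finite, and minimizing sequences are bounded in $H^1_A$.

A system is a pair $M=(N,I)$, where $I$ is a finite family of nuclei. Its charge is $q(M)=\sum_{k\in I}z_k-N$, and the empty system has energy zero. *Statements that do not name a theory hold in both theories.*

The magnetic translations $u\mapsto e^{-iA(a)\cdot x}u(x-a)$ commute with $\Pi$. Moving compactly supported trial states apart, we obtain

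$$
E(M_1+M_2)\le E(M_1)+E(M_2).\tag{5}
$$

In particular $E(M)=0$ if $M$ contains only electrons or only nuclei. Such a system is bound only if it is a single particle, in which case (3) is vacuous.

The next two results follow the usual route from binding inequalities to compactness [4, 6, 9, 11].

**Lemma 2.1.** *Let $L\ge1$. Let $J,J'\ge0$ be smooth with $J^2+J'^2=1$ and $|\nabla J|+|\nabla J'|\le C/L$, where $J=1$ for $|x|\le L$ and $J=0$ for $|x|\ge2L$. Suppose that $I=I_1\cup I_2$, with $|R_k|\le L/2$ for $k\in I_1$ and $|R_k|\ge3L$ for $k\in I_2$. Then for every state there are probabilities $p_0,\dots,p_N$ with $\sum np_n=\int J^2\rho$ such that its energy is at least*

$$
\sum_{n=0}^Np_n\big(E(n,I_1)+E(N-n,I_2)\big)-C/L .
$$

*Proof.* In Schrödinger theory we apply the IMS formula with the functions $J_\alpha=\prod_{j\in\alpha}J(x_j)\prod_{j\notin\alpha}J'(x_j)$ and set $p_n=\sum_{|\alpha|=n}\|J_\alpha\Psi\|^2$. Each $J_\alpha\Psi$ is antisymmetric within both groups of electrons. We drop the repulsion between the two subsystems. The attraction between them and the localization error are $O(1/L)$.

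In Hartree–Fock theory we have $\rho(x)\rho(y)\ge|\gamma(x,y)|^2$, so the same steps give
$$\mathcal E(\gamma)\ge\mathcal E_{I_1}(J\gamma J)+\mathcal E_{I_2}(J'\gamma J')-C/L.$$
We continue with Bach's proof [3] of Lieb's variational principle [10]. Write $J\gamma J=\sum_i n_i|u_i\rangle\langle u_i|$ with orthonormal $u_i$, $n_i\in[0,1]$ and $\sum n_i=n+\theta$, where $n$ is an integer and $0\le\theta<1$. As a function of the $n_i$, the energy is affine up to a term $\sum_{i<j}c_{ij}n_in_j$ with $c_{ij}\ge0$. It is therefore concave when weight is moved from one $n_i$ to another. Without raising the energy we may thus arrange that at most one $n_i$ is fractional, and the energy is affine in that one. Hence
$$\mathcal E_{I_1}(J\gamma J)\ge(1-\theta)E(n,I_1)+\theta E(n+1,I_1).$$
The same argument applies to $J'\gamma J'$, whose trace is $N-n-\theta$. This proves the claim with $p_n=1-\theta$ and $p_{n+1}=\theta$. ∎

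**Theorem 2.2.** *If $M$ is bound and contains a nucleus, then $E(M)$ is attained. Every minimizing sequence has a subsequence that converges to a minimizer after magnetic translations.*

*Proof.* We may assume that $M$ has at least two particles. Let $\Sigma>E(M)$ be the minimum of the right side of (3). Along a minimizing sequence we keep one nucleus at the origin. After passing to a subsequence, each $R_k$ either converges ($k\in I_1$) or tends to infinity ($k\in I_2$). For each large $L$, Lemma 2.1 applies to all late members of the sequence.

If $I_2\neq\emptyset$, it gives $E(M)\ge\Sigma-C/L$, which is false for large $L$. So $I_2=\emptyset$, and the lemma gives
$$(1-p_N)\big(\Sigma-E(M)\big)\le C/L+o(1).$$
Since $\int_{|x|>2L}\rho\le N(1-p_N)$, the densities are tight. By Rellich's theorem a subsequence of the wave functions, or of the orbitals, converges strongly in $L^2$ and weakly in $H^1_A$. The nuclear repulsion stays bounded, so the limiting positions are distinct. The attraction converges by (4), and the remaining terms are lower semicontinuous. ∎

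We call such a minimizer a *ground state* of $M$. In Hartree–Fock theory, the orbitals $\varphi_i$ of a ground state can be chosen to solve

$$
(T-\varepsilon_i)\varphi_i=U\varphi_i+\sum_kv_{ki}\varphi_k,\qquad U=V-\rho*|x|^{-1},\quad v_{ki}=(\varphi_k^*\varphi_i)*|x|^{-1},\tag{6}
$$

where $\varphi_k^*\varphi_i$ is the pointwise inner product in $\mathbb C^2$. Removing $\varphi_i$ changes the energy by $-\varepsilon_i$. Since $E(N,I)<E(N-1,I)$, all $\varepsilon_i$ are negative.

Let $\mathcal V$ be the set consisting of $U$ and the $v_{ki}$. Every $v\in\mathcal V$ tends to zero at infinity and satisfies $|v|\le Cw$, where
$$w(x)=1+\sum_k\mathbf 1_{\{|x-R_k|<1\}}|x-R_k|^{-1}.$$

**Lemma 2.3.** *Let $\rho$ be the density of a ground state of a bound system with $N\ge1$ and $I\ne\emptyset$. There is $\kappa>0$ such that the following is true.*

*(i) In Schrödinger theory, $\int e^{\kappa|x|}\rho<\infty$.*

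*(ii) In Hartree–Fock theory, $\rho(x)\le C_\lambda e^{-\lambda|x_\perp|-4\kappa|x|}$ for every $\lambda\ge0$. For $v\in\mathcal V$ and large $|x|$,*
$$|v(x)|+|x||\nabla v(x)|\le C/|x|,\qquad U(x)=q(M)/|x|+O(|x|^{-2}).$$

*(iii) In Hartree–Fock theory, $\int_{\pm x^1>L}\rho\ge e^{-CL^2}$ for both signs and all large $L$.*

*Proof.* (i) Let $g=E(N-1,I)-E(M)>0$. On functions that are antisymmetric in $x_2,\dots,x_N$ we have $H-E(M)\ge g-V(x_1)$. For real, bounded, Lipschitz $F$,

$$
\langle F\Psi,(H-E(M))F\Psi\rangle=\|\Psi\nabla F\|^2.\tag{7}
$$

Hence $\frac g2\int F^2\rho\le\int|\nabla F|^2\rho$ if $F=F(x_1)$ vanishes on a large ball. Choose $F$ equal to $\min(e^{\kappa|x|},n)$ outside a larger ball, with $\kappa^2<g/2$, and let $n\to\infty$.

(ii) By Mehler's formula, the kernel of $e^{-tT}$ is bounded in norm by $2k_t(x-y)$. Here $k_t$ is the centered Gaussian probability density with variance $2\tanh(Bt)/B$ in each transverse direction and $2t$ along the field. For $F(x)=e^{\lambda|x_\perp|+2\kappa|x^3|}$ it follows that
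$$\|Fk_t\|_1+\|Fk_t\|_2\le C_\lambda(1+t^{-3/4})e^{4\kappa^2t}.$$
Let $\varepsilon=\max\varepsilon_i$, choose $4\kappa^2<|\varepsilon|$, and set $G=2\int_0^\infty e^{\varepsilon t}k_t\,dt$. Then $FG\in L^1\cap L^2$.

By (6), $u=\sum|\varphi_i|$ satisfies $u\le G*(\tilde vu)$ with $\tilde v=|U|+\sum_{k,i}|v_{ki}|$, and $\tilde vu\in L^2$ by (4). The truncations $F_n=\min(F,n)$ obey $F_n(x)\le F(x-y)F_n(y)$. Hence
$$\|F_nu\|\le\|FG\|_1\Big(\sup_{|x|>L}\tilde v(x)\,\|F_nu\|+C_L\|\tilde vu\|\Big).$$
Taking $L$ large and then $n\to\infty$ gives $Fu\in L^2$. Therefore $Fu\le(FG)*(F\tilde vu)$ is bounded. As $\lambda$ is arbitrary, this is the bound on $\rho$. The bounds on $\mathcal V$ follow from it by expanding $|x-y|^{-1}$.

(iii) By rotation about the field axis it suffices to treat the plus sign. The vector $\varphi=(\varphi_1,\dots,\varphi_N)$ satisfies $|\Pi^2\varphi|\le Cw|\varphi|$. Let $\theta(x^1)$ be a smooth cutoff that equals one on $[-L,L]$ and is supported in $[-L-1,L+1]$. We apply Lemma A.1 to $\chi=e^f\theta\varphi$ with $f=K(x^1+L)^2$.

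By (4), $\|e^f\theta\,\Pi^2\varphi\|\le C(\|\Pi\chi\|+\|\chi\|)$ with $C$ independent of $K$ and $L$. We fix $K$ so large that this term can be absorbed. Since $f\le K$ for $-L-1\le x^1\le-L$, we obtain
$$
\|\chi\|\le C\big\|e^f[\Pi^2,\theta]\varphi\big\|\le C+Ce^{K(2L+1)^2}\Big(\int_{L<x^1<L+1}|\Pi\varphi|^2+|\varphi|^2\Big)^{1/2}.
$$
The left side tends to infinity with $L$. Testing (6) with a cutoff times $\varphi$ shows that the last integral is at most $C\int_{x^1>L-1}\rho$. This proves (iii). ∎

## 3. Binding of Neutral Molecules

We first show that (5) is strict when $M_1$ and $M_2$ are bound and are either oppositely charged or both neutral.

**Lemma 3.1.** *If $M_1,M_2$ are bound and $q(M_1)>0>q(M_2)$, then (5) is strict.*

*Proof.* Cut off a ground state of $M_1$ so that all electrons lie in $|x|\le r/3$. In Hartree–Fock theory, orthonormalize the orbitals afterwards. By Lemma 2.3 together with (6) or (7), the energy cost is exponentially small in $r$.

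If $M_2$ contains a nucleus, treat it in the same way and translate it by a vector $a$ with $|a|=r$. By Newton's theorem, the average of the interaction energy over the directions of $a$ is $q(M_1)q(M_2)/r<0$.

Otherwise $M_2$ is a single electron. Give it spin down and the wave function $c\,e^{-B|x_\perp|^2/4}r^{-1/2}u(x^3/r)$ with $u\in C_0^\infty(1,2)$. Its kinetic energy is $O(r^{-2})$, and its interaction with $M_1$ is at most $-c'/r$ with $c'>0$. ∎

**Lemma 3.2.** *In Schrödinger theory, (5) is strict if $M_1,M_2$ are bound and neutral.*

*Proof.* We use a correlated trial state as in [14]. Let $\Psi_1,\Psi_2$ be ground states, and let $\mu$ be the probability measure with density $|\Psi_1|^2|\Psi_2|^2$, spins being summed. Let $I_a$ be the Coulomb interaction of the two systems after the second is translated by $a=r\omega$, where $|\omega|=1$.

Let $F$ be real, Lipschitz, symmetric within each system, and supported where all electrons are within $r/3$ of the origin before the translation. We multiply $\Psi_1\otimes\Psi_2$ by $F$, translate the second system, and antisymmetrize. Different assignments of the electrons to the two systems give functions with disjoint supports. By (7), the energy of this state is

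$$
E(M_1)+E(M_2)+\frac{\int(|\nabla F|^2+I_aF^2)\,d\mu}{\int F^2d\mu}.\tag{8}
$$

Let $d_1,d_2$ be the dipole moments, as functions of the particle positions. By neutrality, on the support of $F$,
$$I_a=r^{-3}p_\omega+O(r^{-4}),\qquad p_\omega=d_1\cdot d_2-3(d_1\cdot\omega)(d_2\cdot\omega),$$
with a remainder that is polynomially bounded in the electron coordinates. Set $f_\omega=p_\omega-\int p_\omega d\mu$ and $F=\chi\,(1-\beta r^{-3}f_\omega)$. Here the cutoff $\chi$ is independent of $\omega$ and equals one when all electrons are within $r/4$ of the origin. By Lemma 2.3 (i), the numerator in (8) equals
$$\int\chi^2I_a\,d\mu+r^{-6}\int\big(\beta^2|\nabla f_\omega|^2-2\beta f_\omega^2\big)d\mu+O(r^{-7}).$$
The first term has mean zero in $\omega$ by Newton's theorem. Moreover $\int f_\omega^2d\mu>0$, because $f_\omega$ is a non-constant polynomial and $\mu$ is absolutely continuous. For small $\beta>0$ and large $r$ the mean of the numerator is therefore negative. ∎

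We now turn to Hartree–Fock theory. Let $M_1,M_2$ be bound and neutral. We fix ground states, with orbitals $\varphi_i$ and $\psi_j$, and attach an index 1 or 2 to the objects of Section 2. We use a common value of $\kappa$. Let $\sigma_1,\sigma_2$ be the total charge distributions, nuclei minus electrons, and let $\psi_j^a$ be the magnetic translate of $\psi_j$ by $a$. With $\tau_{ij}=\varphi_i^*\psi_j^a$ we define

$$
D(a)=\iint\frac{d\sigma_1(x)\,d\sigma_2(y)}{|x-y-a|},\qquad X(a)=\sum_{i,j}\iint\frac{\overline{\tau_{ij}(x)}\,\tau_{ij}(y)}{|x-y|}\,dx\,dy,
$$
$$
s(a)=\max_{i,j}\Big|\int\tau_{ij}\Big|,\qquad m(a)=\max_{i,j,v}\Big|\int v\,\tau_{ij}\Big|.
$$

In the last expression, $v$ runs through $\mathcal V_1$ and the translates by $a$ of $\mathcal V_2$.

**Lemma 3.3.** *There are constants $a_0,C_0$ such that for $|a|\ge a_0$,*
$$E(M_1+M_2)-E(M_1)-E(M_2)\le D(a)-X(a)+C_0\,s(a)\,m(a).$$

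*Proof.* By Lemma 2.3 (ii), $s$ and $X$ are exponentially small in $|a|$. Let $(u_\alpha)$ be the list of all $\varphi_i$ and $\psi_j^a$, and let $\mathsf G$ be its Gram matrix. Let $P$, $Q$ and $\Gamma$ project onto the spans of the $\varphi_i$, of the $\psi_j^a$, and of all $u_\alpha$. Then
$$\delta:=\Gamma-P-Q=\sum_{\alpha,\beta}(\mathsf G^{-1}-1)_{\alpha\beta}|u_\alpha\rangle\langle u_\beta|.$$
The off-diagonal blocks of $\mathsf G^{-1}-1$ are $O(s)$ and its diagonal blocks are $O(s^2)$.

Let $T+W_1$ and $T+W_2$ be the Fock operators of the two separate systems, the second one translated. Thus $-W_1\varphi_i$ is the right side of (6). Since (1) is a quadratic polynomial in $\gamma$,

$$
\begin{aligned}
\mathcal E(\Gamma)={}&E(M_1)+E(M_2)+D-X+\operatorname{tr}(T+W_1+W_2)\delta\\
&+\frac12\iint\frac{\rho_\delta(x)\rho_\delta(y)}{|x-y|}-\frac12\iint\frac{|\delta(x,y)|^2}{|x-y|}.
\end{aligned}\tag{9}
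$$

Let $\mathsf E$ be the diagonal matrix of the orbital energies. By (6), the matrix $\langle u_\alpha,(T+W_1+W_2)u_\beta\rangle$ equals $\frac12(\mathsf{EG}+\mathsf{GE})+\mathsf W$, where $\mathsf W$ has the following entries.

- In the off-diagonal blocks they are $\frac12\langle\varphi_i,(W_1+W_2)\psi_j^a\rangle$ and their conjugates. Letting $W_1$ act to the left and $W_2$ to the right shows that they are $O(m)$.
- In the diagonal blocks they are $\langle\varphi_i,W_2\varphi_k\rangle$ and $\langle\psi_j^a,W_1\psi_l^a\rangle$. These are $O(|a|^{-2})$, because $U_1,U_2=O(|x|^{-2})$ by neutrality and the exchange parts are at most $X$.

The matrix $\frac12(\mathsf{EG}+\mathsf{GE})$ contributes $\operatorname{tr}\mathsf E-\operatorname{tr}\mathsf{EG}=0$ to the trace in (9). That trace is therefore
$$\operatorname{tr}(\mathsf G^{-1}-1)\mathsf W=O(sm+s^2|a|^{-2}).$$

The first double integral in (9) is $O(s^2X+s^4)$, by the triangle inequality for the Coulomb norm. For the second we use $\iint|\delta|^2\ge cs^2$ and $\iint|x-y||\delta|^2\le Cs^2|a|$. By the Schwarz inequality it is at least $c's^2/|a|$. For large $|a|$ the last term of (9) thus absorbs all errors except $O(sm)$. ∎

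We shall average this bound over $a$ with a weight $e^{\zeta\cdot a}$. To choose $\zeta$, let $g_i=w_i\sqrt{\rho_i}$ and

$$
\Lambda_1(\zeta)=\log\int e^{\zeta\cdot x}g_1^2\,dx,\qquad\Lambda_2(\zeta)=\log\int e^{-\zeta\cdot x}g_2^2\,dx.
$$

By Lemma 2.3 (ii), these functions are finite on the whole slab $\mathcal Z=\{\zeta\in\mathbb R^3:|\zeta^3|<\kappa\}$. This is where the magnetic field is essential. They are smooth and strictly convex there. The functions
$$f_1=e^{(\zeta\cdot x-\Lambda_1)/2}g_1,\qquad f_2=e^{(-\zeta\cdot x-\Lambda_2)/2}g_2$$
are normalized in $L^2$. Let $y_i=\int xf_i^2\,dx$ and $r_i=|y_i|=|\nabla\Lambda_i(\zeta)|$.

**Lemma 3.4.** *There is $c>0$ with the following property. For every $\eta\in(0,1)$ and all sufficiently large $\lambda$ there is $\zeta$ with $|\zeta-\lambda e_1|<\kappa$ such that, for $i=1,2$,*

$$
\Lambda_i(\zeta)\ge c\lambda^2,\qquad r_i\ge c\lambda,\qquad\int f_i^2\,e^{|x-y_i|/(2\sqrt{r_i})}\,dx\le6e^{\eta\sqrt{r_i}/8}.\tag{10}
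$$

*Proof.* Let $\zeta$ range over the cube $\lambda e_1+[-\kappa/2,\kappa/2]^3$. We show that (10) with $i=1$ holds outside a subset whose measure tends to zero as $\lambda\to\infty$. The case $i=2$ is the same after reflecting $x$.

By Lemma 2.3 (ii) and (iii), the set $\{x^1>L,\ |x|\le C'L^2\}$ has $\rho_1$-mass at least $\frac12e^{-CL^2}$, for suitable $C'$ and all large $L$. Hence $\Lambda_1(\zeta)\ge\lambda L-C''L^2$, and the choice $L=\lambda/(2C'')$ gives the first inequality. The second follows, after decreasing $c$, from convexity:
$$\lambda\,\partial_1\Lambda_1(\zeta)\ge\Lambda_1(\zeta)-\Lambda_1(\zeta-\lambda e_1)\ge\Lambda_1(\zeta)-C.$$

For $j=1,2,3$ we apply Lemma A.2 to $\partial_j\Lambda_1$ on each line parallel to $e_j$, with $\varrho_0=c\lambda$ and $\epsilon=\eta/8$. Note that $\max(|\partial_j\Lambda_1|,\varrho_0)\le r_1$ on the cube. By Fubini's theorem, outside a set of measure $O(\lambda^{-1/2})$,
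$$\big|\partial_j\Lambda_1(\zeta+te_j)-\partial_j\Lambda_1(\zeta)\big|\le\eta r_1/8\qquad\text{for }|t|\le r_1^{-1/2},\quad j=1,2,3.$$
For such $\zeta$ and $t=\pm r_1^{-1/2}$,
$$\int f_1^2e^{t(x^j-y_1^j)}dx=e^{\Lambda_1(\zeta+te_j)-\Lambda_1(\zeta)-t\partial_j\Lambda_1(\zeta)}\le e^{\eta\sqrt{r_1}/8}.$$
We add these six inequalities and use $|x|\le2\max_j|x^j|$. ∎

**Theorem 3.5.** *In Hartree–Fock theory, (5) is strict if $M_1,M_2$ are bound and neutral.*

*Proof.* Suppose that equality holds in (5). Then Lemma 3.3 gives

$$
0\le D(a)-X(a)+C_0\,s(a)m(a),\qquad|a|\ge a_0.\tag{11}
$$

*The average of the electrostatic energy.* Let $\nu$ be the image of $\sigma_1\otimes\sigma_2$ under $(x,y)\mapsto x-y$. Then $D=\nu*|a|^{-1}$ is locally integrable, and $\nu$ has total mass zero. We claim that for $\zeta\in\mathcal Z\setminus\{0\}$,

$$
\int e^{\zeta\cdot a}D(a)\,da=-\frac{4\pi}{|\zeta|^2}\int e^{\zeta\cdot x}d\sigma_1(x)\int e^{-\zeta\cdot y}d\sigma_2(y),\tag{12}
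$$

with an absolutely convergent integral on the left.

By Lemma 2.3 (ii), for every $\lambda$,
$$s(a)+m(a)\le C\int g_1(x)g_2(x-a)\,dx\le C_\lambda e^{-\lambda|a_\perp|-\kappa|a|}.$$
By (11), the negative part $D_-$ is therefore integrable against $e^{\kappa|a|}$ and against $e^{\zeta\cdot a}$ for all $\zeta\in\mathcal Z$. By Newton's theorem, the mean of $D$ over the sphere $|a|=L$ is
$$\int_{|y|>L}\big(|y|^{-1}-L^{-1}\big)\,d\nu(y)=O(e^{-2\kappa L}).$$
Since $|D|=D+2D_-$, it follows that $\int e^{\kappa|a|}|D|<\infty$. The equation $-\Delta D=4\pi\nu$ now gives (12) for $0<|\zeta|<\kappa$.

To extend this we use Landau's theorem [19, Ch. II, Theorem 5b]: the Laplace transform of a positive measure cannot be continued analytically through a finite endpoint of its interval of convergence. Fix $\zeta\in\mathcal Z\setminus\{0\}$. For small $t>0$, formula (12) expresses $\int e^{t\zeta\cdot a}D_+\,da$ as a function of $t$ that is analytic near $(0,1]$. So this integral converges at $t=1$, and (12) follows.

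*Exchange dominates the Pauli repulsion.* Let $\eta\le1/8$, to be fixed below. For large $\lambda$ take $\zeta$ from Lemma 3.4, and set $r=\min(r_1,r_2)$. Let $\Omega_1$ be the ball of radius $\eta r_1$ about $y_1$, and $\Omega_2$ the ball of radius $\eta r_2$ about $a+y_2$. Put
$$b(a)=\int_{\mathbb R^3\setminus(\Omega_1\cap\Omega_2)}g_1(x)g_2(x-a)\,dx.$$
We claim that, with $C$ independent of $\eta$, $\lambda$ and $a$,

$$
s\le C\big(\sqrt{\eta rX}+b\big),\qquad m\le C\big(r^{-1}\sqrt{\eta rX}+b\big).\tag{13}
$$

This is clear if the balls are disjoint. Otherwise let $\theta$ be a cutoff that equals one on the smaller ball and is supported in the concentric ball of radius $2\eta r$. The latter ball has distance at least $r/2$ from both $0$ and $a$. By Lemma 2.3 (ii), for every $v$ in the definition of $m$,
$$\|\nabla\theta\|^2\le C\eta r,\qquad\|\nabla(\theta v)\|^2\le C\eta/r.$$
The Schwarz inequality in Fourier space gives $|\int u\,\tau_{ij}|^2\le(4\pi)^{-1}\|\nabla u\|^2X$. We apply this with $u=\theta$ and $u=\theta v$. The contributions of $(1-\theta)\tau_{ij}$ are at most $Cb$. This proves (13).

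By (13), $C_0sm\le C(\eta X+\sqrt{rX}\,b+b^2)$. We now fix $\eta$ so small that this is at most $X+C'rb^2$. Then (11) becomes

$$
0\le D(a)+C'r\,b(a)^2,\qquad|a|\ge a_0.\tag{14}
$$

*The remainder is negligible.* Let $\tilde f_i$ be the restriction of $f_i$ to $|x-y_i|\ge\eta r_i$. From (10) and the Schwarz inequality,
$$\|\tilde f_i\|_2^2\le6e^{-3\eta\sqrt{r_i}/8},\qquad\|\tilde f_i\|_1^2\le Cr_i^{3/2}e^{-\eta\sqrt{r_i}/8},\qquad\|f_i\|_1^2\le Cr_i^3.$$
Moreover,
$$e^{\zeta\cdot a/2}\,b(a)\le e^{(\Lambda_1+\Lambda_2)/2}\int\big(\tilde f_1(x)f_2(x-a)+f_1(x)\tilde f_2(x-a)\big)\,dx.$$
We apply Young's inequality, taking the $L^1$-norm of the factor with the smaller $r_i$. This gives

$$
\int e^{\zeta\cdot a}b(a)^2\,da\le Ce^{\Lambda_1+\Lambda_2}\,r^3e^{-\eta\sqrt r/8}.\tag{15}
$$

*Conclusion.* Outside a bounded set, $\sigma_i$ has density $-g_i^2$. The two integrals on the right of (12) are therefore $-e^{\Lambda_i}+O(e^{C\lambda})$, and $\Lambda_i\ge c\lambda^2$. Also, the ball $|a|<a_0$ contributes only $O(e^{C\lambda})$ to the left side of (12). We integrate (14) against $e^{\zeta\cdot a}$ over $|a|\ge a_0$, divide by $e^{\Lambda_1+\Lambda_2}$, and use (12) and (15). The result is
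$$0\le-\frac{4\pi+o(1)}{\lambda^2}+Cr^4e^{-\eta\sqrt r/8},\qquad\lambda\to\infty.$$
Since $r\ge c\lambda$, this is a contradiction. ∎

**Theorem 3.6.** *Let $B>0$. In Hartree–Fock theory and in Schrödinger theory, every non-empty neutral system $M$ satisfies the strict inequalities (3), and $E(M)$ is attained by an electronic state and a configuration of distinct nuclear positions.*

*Proof.* Suppose that $M$ is not bound. By (5) it splits into two parts whose energies add up to $E(M)$. Repeating this as long as possible, we find bound systems $M_1,\dots,M_n$, $n\ge2$, with $M=\sum M_k$ and $E(M)=\sum E(M_k)$.

Their charges add up to zero. So either all of them are neutral, or two of them have charges of opposite signs. By Lemma 3.1, Lemma 3.2 and Theorem 3.5, there is in both cases a pair with $E(M_k+M_l)<E(M_k)+E(M_l)$. Together with (5), this gives $E(M)<\sum E(M_k)$, a contradiction. Hence $M$ is bound, and Theorem 2.2 provides the minimizer. ∎

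It follows that bulk matter has lower energy per atom than any finite cluster.

**Corollary 3.7.** *Let $M$ be non-empty and neutral, and let $nM$ consist of $n$ copies of $M$. Then $\lim_{n\to\infty}E(nM)/n<E(kM)/k$ for every $k\ge1$.*

*Proof.* By (5), the limit exists and equals $\inf_nE(nM)/n$. By Theorem 3.6, $E(2kM)<2E(kM)$. ∎

## A. Appendix

The first lemma is a Carleman estimate, obtained by the usual commutator method.

**Lemma A.1.** *Let $K\ge\max(2B,1)$, $L\in\mathbb R$ and $f(x)=K(x^1+L)^2$. If $\chi$ belongs to the domain of $\Pi^2$ and vanishes for large $|x^1|$, then*
$$\|e^f\Pi^2e^{-f}\chi\|^2\ge K\big(\|\Pi\chi\|^2+\|\chi\|^2\big).$$

*Proof.* Since $C_0^\infty$ is a core for $\Pi^2$, we may assume that $\chi\in C_0^\infty$. With $f'=\partial_1f$ we have $e^f\Pi^2e^{-f}=H_1+iH_2$, where
$$H_1=\Pi^2-f'^2,\qquad H_2=\Pi_1f'+f'\Pi_1.$$
From $[\Pi_1,\Pi_2]=-iB$ we find
$$i[H_1,H_2]=8K(\Pi_1^2+f'^2)-4Bf'\Pi_2.$$
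The oscillator bound $\Pi_1^2+f'^2\ge2K$ shows that the first term is at least $4Kf'^2+8K^2$. The second is at least $-2B(f'^2+\Pi^2)$. Finally, $H_1^2\ge2KH_1-K^2$. Therefore
$$(H_1-iH_2)(H_1+iH_2)\ge H_1^2+i[H_1,H_2]\ge(2K-2B)(\Pi^2+f'^2)+7K^2,$$
which implies the claim. ∎

The second is a variant of Borel's growth lemma.

**Lemma A.2.** *Let $u$ be continuous and strictly increasing on an interval. Let $\epsilon\in(0,1)$, $\varrho_0>0$ and $\varrho(t)=\max(|u(t)|,\varrho_0)$. For all $t$ outside a set of measure at most $C_\epsilon\varrho_0^{-1/2}$, and all $t'$ in the interval,*
$$|t'-t|\le\varrho(t)^{-1/2}\quad\Longrightarrow\quad|u(t')-u(t)|\le\epsilon\varrho(t).$$

*Proof.* Let $Y$ consist of the integer multiples of $\epsilon\varrho_0/2$ in $[-\varrho_0,\varrho_0]$ and of the numbers $\pm\varrho_0(1+\epsilon/2)^n$, $n\ge0$. If the implication fails at $t$, then some $y\in Y$ with $|y-u(t)|\le\epsilon\varrho(t)$ lies between $u(t)$ and $u(t')$. Then $\max(|y|,\varrho_0)\le2\varrho(t)$, and hence
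$$|t-u^{-1}(y)|\le\sqrt2\,\max(|y|,\varrho_0)^{-1/2}.$$
Summing over $y\in Y$ proves the lemma. ∎
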